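\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{definition}
\newtheorem{dis}[thm]{Discussion}

\DeclareMathOperator{\ord}{ord}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\gen}[1]{\langle #1\rangle}

\title[Half-factorial class groups]
{Class groups of \\ half-factorial Dedekind domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the problem of deciding which abelian groups are class groups
of half-factorial Dedekind domains. We solve it for torsion-free
groups: all of them occur, and so does every group whose torsion
subgroup is simply presented. We also solve it for the $p$-groups $G$
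such that $p^{\omega+n}G$ is countable for some integer $n$: such a
group occurs if and only if it is simply presented. In particular, a
separable $p$-group occurs if and only if it is a direct sum of cyclic
groups. It follows that the least cardinality of a group that does not
occur is $\aleph_1$, and that a direct summand of a group that occurs
need not occur.
\end{abstract}

\maketitle

\section{Introduction.}

Throughout, rings are commutative with identity, groups are abelian,
and $p$ is a prime number. For a subset $S$ of a group, $\gen S$ is the
subgroup and $[S]$ the submonoid generated by $S$. The {\it rank} of a
group $G$ is the dimension of $G\otimes\Q$. A $p$-group $G$ is {\it
separable} if $p^\omega G=\bigcap_m p^mG$ is zero.

An integral domain is {\it half-factorial} if each nonzero nonunit is a
product of irreducible elements, and any two such factorizations of the
same element have equally many factors. We call a group {\it
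realizable} if it is isomorphic to the class group of a half-factorial
Dedekind domain.

Carlitz \cite{Ca} showed that the ring of integers of a number field is
half-factorial exactly when its class number is at most two. For
general Dedekind domains there is much more freedom. Every group is a
class group, by a theorem of Claborn \cite{Cl}, and the problem of
finding the realizable groups goes back to the work of Skula \cite{Sk}
and Zaks \cite{Z1}, \cite{Z2}. After further work of Michel and Steffan
\cite{MS}, Geroldinger and G\"obel \cite{GG} proved that all Warfield
groups and all countable groups are realizable. Warfield groups include
the simply presented torsion groups, but a torsion-free Warfield group
is just a direct sum of subgroups of $\Q$. Very recently Kim \cite{K}
has treated the question of whether every group is realizable, by way
of cross numbers and torsion completions of $p$-groups. We have seen
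only part of that preprint and do not use it. We claim no priority for
the negative answer to that question, or for torsion-complete
counterexamples.

We prove in Theorem \ref{positive} that a group is realizable whenever
its torsion subgroup is simply presented. Thus every torsion-free group
is realizable (Corollary \ref{torsionfree}). In the other direction, we
prove in Theorem \ref{primary} a converse to the theorem of Geroldinger
and G\"obel: if $G$ is a realizable $p$-group and $p^{\omega+n}G$ is
countable for some integer $n\ge0$, then $G$ is simply presented. There
is no restriction on the cardinality of $G$. Hence the realizable
separable $p$-groups are precisely the direct sums of cyclic groups
(Corollary \ref{separable}). Corollary \ref{split} gives a necessary
condition that applies to every $p$-group. Examples \ref{alephone} and
\ref{summand} exhibit a group of cardinality $\aleph_1$ that is not
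realizable, but becomes so when a countable free group is added to it.
We do not obtain a classification of all realizable groups.

Our starting point is the paper of Heinzer and Roitman \cite{HR}. They
call an overring $B$ of a domain $A$ {\it well-centered} on $A$ if
every element of $B$ has an associate in $A$. For a Dedekind domain
they express this as a positivity condition in the class group
\cite[Corollary 3.15]{HR}. They then obtain well-centered overrings
that are not localizations by inverting only primes whose classes lie
on one side of $0$ in $\Z$ \cite[Theorem 3.16]{HR}. In \S3 we run this
construction backwards, with a free group of arbitrary rank in place of
$\Z$. We prescribe the class group and prime classes of a
half-factorial overring $B$, and choose $A$ so that it inherits
half-factoriality from $B$. The argument of \S4 also compares the
irreducible elements of a domain with those of its overrings, but by
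different means.

\section{Half-factorial sets and simply presented groups.}

We begin by recalling how the problem is translated into group theory.

\begin{dis}\label{sequences}
\
(1) A {\it sequence} over a subset $S$ of a group $G$ is a finite
unordered list of elements of $S$, with repetitions allowed. We write
sequences multiplicatively and denote by $\sigma(U)$ the sum of the
terms of $U$. When a product $UV$ is factored, we keep track of the
origin of each term, so that each factor has the form $U'V'$ with $U'$
a subsequence of $U$ and $V'$ a subsequence of $V$.

Let $H$ be a subgroup of $G$. We call $U$ an {\it $H$-sequence} if
$\sigma(U)\in H$. It is {\it minimal} if it is nonempty and no proper
nonempty subsequence is an $H$-sequence. Every $H$-sequence is a
product of minimal ones. For $H=0$ we speak of {\it zero-sum
sequences}. The set $S$ is {\it half-factorial} if any two
factorizations of a zero-sum sequence over $S$ into minimal ones have
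equally many factors. Adjoining $0$ to $S$ does not affect this
property.

(2) Let $A$ be a Krull domain with class group $G$, and let $S$ be the
set of classes that contain height-one primes. Then $[S]=G$, and $A$ is
half-factorial if and only if $S$ is. Conversely, every pair $(G,S)$
with $[S]=G$ arises in this way from a Dedekind domain. See
\cite[Sections 2.5 and 3.4, Theorem 3.7.8]{GH}. Therefore $G$ is
realizable if and only if it has a half-factorial subset $S$ with
$[S]=G$, and allowing Krull domains yields no further groups.

(3) Let $G$ be a torsion group. The {\it cross number} of a sequence
$U=g_1\cdots g_n$ is
$$
k(U)=\sum_{i=1}^n\frac1{\ord(g_i)}.
$$
A subset $S$ is half-factorial if and only if $k(U)=1$ for every
minimal zero-sum sequence $U$ over $S$ \cite{Sk}, \cite{S}, \cite{Z1}.
Sufficiency is clear. For necessity, write a suitable power of $U$ as a
product of sequences $g^{\ord(g)}$ and count the factors.
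\end{dis}

\begin{dis}\label{nice}
\
(1) A $p$-group $G$ is {\it simply presented} if it has a set $X$ of
nonzero elements such that $pX\subseteq X\cup\{0\}$ and each element of
$G$ is uniquely a finite sum $\sum_{x\in X}a_xx$ with $0\le a_x<p$.
This agrees with the usual definition by generators and relations
\cite{CH}, \cite[\S83]{F}. A torsion group is simply presented if its
primary components are. Direct sums of countable torsion groups are
simply presented. A separable $p$-group is simply presented if and only
if it is a direct sum of cyclic groups \cite[\S\S82--83]{F}.

(2) For a $p$-group $G$ and an ordinal $\alpha$, the subgroup
$p^\alpha G$ is defined by $p^{\alpha+1}G=p(p^\alpha G)$, with
intersections taken at limit ordinals. A subgroup $N$ is {\it nice} if
$p^\alpha(G/N)=(p^\alpha G+N)/N$ for all $\alpha$. The inclusion
$\supseteq$ always holds, as does equality for finite $\alpha$. A {\it
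nice system} in $G$ is a family of nice subgroups that contains $0$, is
closed under arbitrary sums, and is such that every countable subset of
$G$ lies in a countable member.

We use the theorem of Hill and of Crawley and Hales: {\it a $p$-group
is simply presented if and only if it has a nice system}
\cite[\S\S81--83]{F}. It is usually stated for reduced groups. The
general case follows, because the maximal divisible subgroup $D$ of $G$
is a direct summand and a direct sum of quasicyclic groups, and the
image in $G/D$ of a nice subgroup is nice.

(3) If $N$ belongs to a nice system in $G$, then the members that
contain $N$ induce a nice system in $G/N$. Thus $G/N$ is simply
presented.
\end{dis}

The next two lemmas are known; see \cite{GG} for the first and \cite{W}
for the reduced case of the second. We include their short proofs.

\begin{lem}\label{tree}
A simply presented torsion group is realizable.
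\end{lem}

\begin{proof}
Choose a set as in Discussion \ref{nice} (1) in each primary component,
and let $X$ be the union of these sets. A minimal zero-sum sequence $U$
over $X$ lies in a single component, say that of $p$. We show that
$k(U)=1$ by induction on its length. Since the expansion of $0$ is
unique, some $x$ occurs at least $p$ times in $U$. If $px=0$, then
$U=x^p$. Otherwise, replacing $x^p$ by the single term $px$ gives a
shorter minimal zero-sum sequence over $X$ with the same cross number.
\end{proof}

\begin{lem}\label{wallace}
If a torsion group $K$ has a simply presented subgroup $T$ with $K/T$
countable, then $K$ is simply presented.
\end{lem}

\begin{proof}
We may assume that $K$ is a $p$-group. Write $K=T+C$ with $C$
countable, and fix a nice system in $T$. For each member $N$ that
contains $T\cap C$, the natural map $T/N\to K/(N+C)$ is an isomorphism.
Hence $p^\alpha(K/(N+C))$ is the image of $p^\alpha T$, so $N+C$ is
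nice in $K$. These subgroups $N+C$, together with $0$, form a nice
system in $K$.
\end{proof}

\section{Realization by means of well-centered overrings.}

\begin{dis}\label{wc}
Let $A$ be a Dedekind domain with class group $G$, and let
$B=\bigcap_{P\in\mathcal P}A_P$ for a nonempty set $\mathcal P$ of
maximal ideals of $A$. Let $S$ be the set of classes of the ideals in
$\mathcal P$, and $E$ the set of classes of the remaining maximal
ideals. The class group of $B$ is $G/\gen E$, and the classes of the
maximal ideals of $B$ form the image of $S$. By
\cite[Corollary 3.15]{HR}, $B$ is well-centered on $A$ if and only if
\begin{equation}\label{sign}
[S]\cap\gen E\subseteq-[E].
\end{equation}
\end{dis}

When $E$ is linearly independent, condition (\ref{sign}) allows
half-factoriality to descend from $B$ to $A$.

\begin{lem}\label{descent}
Let $S$ and $E$ be subsets of a group $G$ that satisfy {\rm
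(\ref{sign})}, with $E$ linearly independent over $\Z$. If the image of
$S$ in $G/\gen E$ is half-factorial, then $S\cup E$ is half-factorial.
\end{lem}

\begin{proof}
Let $F=\gen E$. The hypotheses imply that $S\cap E=\emptyset$, and that
for each $F$-sequence $U$ over $S$ there is exactly one sequence $V$
over $E$ with $\sigma(UV)=0$. Therefore deletion of the terms in $E$ is
an isomorphism from the monoid of zero-sum sequences over $S\cup E$
onto the monoid of $F$-sequences over $S$. A factorization of $U$ into
minimal $F$-sequences gives a factorization of the image of $U$ in
$G/F$ into minimal zero-sum sequences. Hence the number of factors
depends only on $U$.
\end{proof}

\begin{prop}\label{lift}
Let $F$ be a free subgroup of a group $G$ such that $G/F$ is a
realizable torsion group. Then there is a half-factorial Dedekind
domain with class group $G$ that has a well-centered half-factorial
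overring with class group $G/F$.
\end{prop}

\begin{proof}
Let $\{e_i\}$ be a basis of $F$. It gives a basis of $G\otimes\Q$. Call
$g\in G$ {\it positive} if all the coordinates of $g\otimes1$ in this
basis are nonnegative. Every coset of $F$ contains a positive element.

Choose a half-factorial generating set of $G/F$ that contains $0$, and
let $S$ consist of all the positive elements of $G$ whose images lie in
this set. Let $E=\{-e_i\}$. An element of $[S]\cap F$ is positive, so
(\ref{sign}) holds. By Lemma \ref{descent}, $S\cup E$ is
half-factorial. Since each $e_i$ is in $S$, the monoid $[S\cup E]$
contains $F$. It also maps onto $G/F$, and so equals $G$.

Let $A$ be a Dedekind domain that realizes the pair $(G,S\cup E)$ as in
Discussion \ref{sequences} (2). The required overring is given by
Discussion \ref{wc}, with $\mathcal P$ the set of maximal ideals whose
classes lie in $S$.
\end{proof}

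Proposition \ref{lift} imposes no condition on how $F$ is embedded in
$G$. When the rank is infinite, the following elementary choice of $F$
is therefore available.

\begin{lem}\label{dense}
Let $H$ be a group whose rank $r$ is infinite and equal to $|H|$. Then
$H$ has a free subgroup $F$ such that $H/F$ is a divisible torsion
group.
\end{lem}

\begin{proof}
List the pairs consisting of a prime number and an element of $H$ as
$(p_\xi,h_\xi)$, $\xi<r$. We choose linearly independent elements
$f_\xi\in h_\xi+p_\xi H$ by transfinite induction. At stage $\xi$ fewer
than $r$ elements have been chosen, so there is an $a\in H$ whose image
in $H\otimes\Q$ lies outside their span. At least one of $h_\xi$ and
$h_\xi+p_\xi a$ then has the same property, and we take it as $f_\xi$.

Extend $\{f_\xi\}$ to a maximal linearly independent subset of $H$, and
let $F$ be the subgroup that it generates. Then $H/F$ is torsion, and
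$H=F+pH$ for every prime $p$.
\end{proof}

\begin{prop}\label{infrank}
Let $G$ be a group of infinite rank $r$. If $G$ has a subgroup $H$ such
that $|H|\le r$ and $G/H$ is a simply presented torsion group, then $G$
is realizable.
\end{prop}

\begin{proof}
Since $G/H$ is torsion, $H$ has rank $r$. Choose $F\subseteq H$ as in
Lemma \ref{dense}. Since $H/F$ is divisible, $G/F\cong H/F\oplus G/H$,
which is a simply presented torsion group. Apply Lemma \ref{tree} and
Proposition \ref{lift}.
\end{proof}

\begin{thm}\label{positive}
Let $G$ be a group whose torsion subgroup $T$ is simply presented. Then
$G$ is the class group of a half-factorial Dedekind domain.
\end{thm}

\begin{proof}
Let $r$ be the rank of $G$. Assume first that $r$ is finite, and let
$F$ be a free subgroup of rank $r$. Then $T$ embeds in the torsion
group $G/F$. The cokernel is a homomorphic image of the countable group
$G/T$. By Lemma \ref{wallace}, $G/F$ is simply presented, so Lemma
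\ref{tree} and Proposition \ref{lift} apply.

Assume now that $r$ is infinite. Then $|G/T|=r$, so $G=T+C$ for a
subgroup $C$ of cardinality $r$. Fix a nice system in each primary
component $T_p$, and choose a member $N_p\supseteq T_p\cap C$ with
$|N_p|\le r$. Let $N=\bigoplus_pN_p$ and $H=N+C$. Then $|H|=r$ and
$T\cap H=N$. Hence $G/H\cong T/N$, which is simply presented by
Discussion \ref{nice} (3). Apply Proposition \ref{infrank}.
\end{proof}

\begin{cor}\label{torsionfree}
Every torsion-free group is the class group of a half-factorial
Dedekind domain. So is every group whose torsion subgroup is countable,
bounded or divisible.
\end{cor}

For instance, the group of $p$-adic integers and all the direct
products $\Z^I$ are realizable.

\section{When a primary group is realizable.}

Half-factoriality of a set depends only on its finite subsets. By
Zorn's Lemma, every half-factorial subset of a group therefore lies in
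a maximal one.

\smallskip
{\it Until the end of Proposition \ref{closure}, $G$ is a realizable
$p$-group, $S$ is a maximal half-factorial subset of $G$ that generates
$G$, and $L=p^\omega G$. Unless otherwise stated, sequences are over
$S$.}
\smallskip

Note that $0\in S$, and that $[Z]=\gen Z$ for every subset $Z$ of $G$.
We seek a nice system among the following subgroups.

\begin{defn}\label{admissible}
A subgroup $H$ of $G$ is {\em admissible} if every minimal $H$-sequence
$U$ satisfies
$$
\sigma(U)\in S\qquad\text{and}\qquad k(U)=1/\ord(\sigma(U)).
$$
\end{defn}

If $H$ is admissible, then the cross number of a minimal $H$-sequence
is a power of $1/p$. Moreover, $H$ is generated by $S\cap H$, since
each element of $H$ is the sum of a product of minimal $H$-sequences.
The zero subgroup is admissible.

\begin{lem}\label{enough}
Let $\kappa$ be an infinite cardinal. Every subset of $G$ of
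cardinality at most $\kappa$ is contained in a pure admissible subgroup
of cardinality at most $\kappa$.
\end{lem}

\begin{proof}
By the L\"owenheim--Skolem theorem, the subset lies in an elementary
substructure $H$ of $(G,+,-,0,S)$ with $|H|\le\kappa$. Such an $H$ is a
pure subgroup. We show that it is admissible.

Let $U_1,\dots,U_n$ be minimal $H$-sequences, not necessarily distinct,
with sums $h_1,\dots,h_n$. Let $V$ be a sequence over $S$ such that
$Vh_1\cdots h_n$ is a minimal zero-sum sequence over $G$. We claim that
\begin{equation}\label{one}
k(V)+k(U_1)+\dots+k(U_n)=1.
\end{equation}

Let $K$ be the finite subgroup generated by the terms of
$V,U_1,\dots,U_n$, and let $F_0=K\cap H$. Given a finite subgroup
$F_{i-1}$ of $H$, there is an injective homomorphism
$$
f_i:K+F_{i-1}\longrightarrow H
$$
that is the identity on $F_{i-1}$ and maps $S\cap K$ into $S$. Indeed,
the existence of such a map into $G$ is a first-order statement with
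parameters in $F_{i-1}$, and the inclusion map shows that it is true.
Set $F_i=F_{i-1}+f_i(K)$, and continue up to $i=n$.

The sequence $W=Vf_1(U_1)\cdots f_n(U_n)$ is over $S$, and it has sum
zero because $f_i(h_i)=h_i$. Let $V'f_1(U_1')\cdots f_n(U_n')$ be a
zero-sum subsequence. Then $\sigma(V')\in K\cap H=F_0$, and so
$f_n(\sigma(U_n'))\in F_{n-1}$. Since $f_n$ is injective and fixes
$F_{n-1}$, we get $\sigma(U_n')\in F_{n-1}\subseteq H$. Thus $U_n'$ is
empty or equal to $U_n$, and the sum of $f_n(U_n')$ lies in $F_0$. The
same argument now applies to $U_{n-1}',\dots,U_1'$ in turn. The
subsequence therefore corresponds to a zero-sum subsequence of
$Vh_1\cdots h_n$, and so is empty or all of $W$. Hence $k(W)=1$. As the
$f_i$ preserve orders, this proves (\ref{one}).

Let $U$ be a minimal $H$-sequence. Take $V$ empty, $n=\ord(\sigma(U))$
and every $U_i=U$ in (\ref{one}). We obtain $k(U)=1/\ord(\sigma(U))$.
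Now (\ref{one}) says that $S$ remains half-factorial when the sums of
all the minimal $H$-sequences are adjoined to it. By maximality, these
sums already lie in $S$.
\end{proof}

\begin{lem}\label{sums}
Any sum of admissible subgroups is admissible.
\end{lem}

\begin{proof}
The sum of a sequence lies in a sum of finitely many of the given
subgroups, so it suffices to consider two admissible subgroups $H$ and
$N$. Let $U$ be a minimal $(H+N)$-sequence. It is enough to show that
$\sigma(U)$ lies in $H$ or in $N$, for then $U$ is a minimal
$H$-sequence or a minimal $N$-sequence. Suppose that it lies in
neither.

Choose a sequence $V$ over $S\cap N$ such that $UV$ is an $H$-sequence.
In a factorization of $UV$ into minimal $H$-sequences, take a factor
$U'V'$ with $U'$ nonempty. Then $\sigma(U')\in H+N$, so $U'=U$. Also
$V'$ is nonempty, since $\sigma(U)\notin H$. Thus $h=\sigma(UV')$ is an
element of $S$ with
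$$
k(U)<k(h)\qquad\text{and}\qquad h\equiv\sigma(U)\pmod N.
$$

Let $q>1$ be the order of $h$ modulo $N$. Then $h^{q-1}U$ is an
$N$-sequence. One of its minimal factors has the form $h^aU''$ with
$1\le a<q$, and $U''$ is necessarily nonempty. The cross number of this
factor is a power of $1/p$ that exceeds $k(h)$, so it is an integer
multiple of $k(h)$. Therefore $k(U'')$ is a positive integer multiple
of $k(h)$. This contradicts $k(U)<k(h)$.
\end{proof}

It remains to prove that suitable admissible subgroups are nice. The
main step is Proposition \ref{closure}, for which we need three lemmas.

\begin{lem}\label{deep}
Let $H$ be a subgroup of $G$, let $x\in\bigcap_n(H+p^nG)$, and let
$e,m\ge0$. There is a finite set $Z\subseteq S$ such that
$x\in H+\gen Z$ and every $w\in\gen Z$ with $p^ew\in H$ lies in $p^mG$.
\end{lem}

\begin{proof}
Let $t=e+m$, and choose a finite set $Z\subseteq S$ that is minimal
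subject to $x\in H+p^t\gen Z$. We claim that $\sum_{z\in Z}c_zz\in H$
implies $p^t\mid c_z$ for all $z$. If not, let $v<t$ be the least
$p$-adic value of the $c_z$, attained at $z_0$. Multiplying the
relation by $p^{t-v}$ and by a suitable integer prime to $p$, we get
$p^tz_0\in H+p^t\gen{Z\setminus\{z_0\}}$. This contradicts the
minimality of $Z$. The lemma follows on applying the claim to $p^ew$.
\end{proof}

\begin{lem}\label{short}
Every minimal $L$-sequence $U$ satisfies $k(U)\le1$.
\end{lem}

\begin{proof}
Let $K$ be the finite subgroup generated by the terms of $U$. Choose
$e$ and $m$ with $p^eK=0$ and $K\cap p^mG\subseteq L$. By Lemma
\ref{deep} with $H=0$, there is a finite set $Z\subseteq S$ such that
$-\sigma(U)\in\gen Z$ and $K\cap\gen Z\subseteq L$. Choose a sequence
$V$ over $Z$ with $\sigma(UV)=0$, and take a minimal zero-sum factor
$U'V'$ of $UV$ with $U'$ nonempty. Then
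$\sigma(U')\in K\cap\gen Z\subseteq L$, so $U'=U$. Hence
$k(U)\le k(U'V')=1$.
\end{proof}

\begin{lem}\label{heavy}
Let $q$ be a power of $p$, let $a\in G$, and let $P_1,P_2,\dots$ be
sequences. Assume that the elements $h_j=a+\sigma(P_j)$ are distinct,
belong to $S$, and have order at most $q$. Then $k(P_j)\ge1/q^2$ for
some $j$.
\end{lem}

\begin{proof}
Let $r$ be the least power of $p$ for which the set $\{rh_j:j\ge1\}$ is
finite. Then $r\ge p$, and the set $\{(r/p)h_j:j\ge1\}$ is infinite.
After passing to an infinite subset of the indices, we may assume that
all the $rh_j$ are equal to one element $b$, and that
$(r/p)h_j\notin\gen{h_1,\dots,h_{j-1}}$ for each $j$. Let
$n=\ord(b-a)$. The sequence $R=h_1^{r-1}\cdots h_n^{r-1}$ has no
nonempty zero-sum subsequence, whereas $RP_1\cdots P_n$ has sum
$n(b-a)=0$.

Factor $RP_1\cdots P_n$ into minimal zero-sum sequences. Each factor
has the form $R'P'$, where $R'$ is a subsequence of $R$ and $P'$ is a
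nonempty subsequence of $P_1\cdots P_n$. We have $k(R')+k(P')=1$, and
each term of $R'$ contributes a positive integer multiple of $1/q$.
Therefore $R'$ has fewer than $q$ terms and $k(P')\ge1/q$. Since $R$
has at least $n$ terms, there are at least $n/q$ factors. Thus
$k(P_1)+\dots+k(P_n)\ge n/q^2$.
\end{proof}

\begin{prop}\label{closure}
Let $H$ be an admissible subgroup that contains $p^cL$ for some integer
$c\ge0$. Then $\bigcap_m(H+p^mG)=H+L$.
\end{prop}

\begin{proof}
Suppose that $x$ lies in the intersection but not in $H+L$. Fix a
sequence $U$ with sum $-x$. Let $Z_0$ be the set of its terms, and let
$q$ be the exponent of $\gen{Z_0}$.

\smallskip
{\it Step 1.} We choose finite subsets $Z_1,Z_2,\dots$ of $S$ such that
$x\in H+\gen{Z_i}$ for each $i\ge1$, and such that
\begin{equation}\label{indep}
\text{if $w_i\in\gen{Z_i}$ and $w_0+\dots+w_t\in L$, then each
$w_i\in L$.}
\end{equation}

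Given $Z_0,\dots,Z_{i-1}$, let $K$ be the finite subgroup that they
generate. Choose $e\ge c$ and $m$ with $p^eK=0$ and
$K\cap p^mG\subseteq L$, and let $Z_i$ be given by Lemma \ref{deep}.
Suppose that $w\in\gen{Z_i}$ has the form $a+l$ with $a\in K$ and
$l\in L$. Then $p^ew\in H$, so $w\in p^mG$. Hence
$a\in K\cap p^mG\subseteq L$. Thus $\gen{Z_i}\cap(K+L)\subseteq L$, and
(\ref{indep}) follows by induction on $t$.

Property (\ref{indep}) is preserved if we omit some of the sets $Z_i$
with $i\ge1$, or merge disjoint finite collections of them into single
sets.

\smallskip
{\it Step 2.} By a {\it pair} we mean $(U',V)$, where $U'$ is a
subsequence of $U$ with $\sigma(U')\notin H+L$, and $V$ is a sequence
over $\bigcup_{j\ge1}Z_j$ such that $U'V$ is an $H$-sequence. Its {\it
weight} is $k(U'V)$. If $U'V$ is not a minimal $H$-sequence, then one
of its minimal factors gives a pair of smaller weight. If it is
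minimal, then the weight is a power of $1/p$ between $1/q$ and $1$.

For each $i\ge1$ there are pairs with $V$ over $\bigcup_{j\ge i}Z_j$.
By the preceding remarks their weights have a least value $\mu_i$, and
the $\mu_i$ form a nondecreasing sequence with finitely many values.
After omitting finitely many of the $Z_j$, we may assume that all the
$\mu_i$ are equal to one number $\mu\ge1/q$. Then
\begin{equation}\label{least}
\begin{gathered}
\text{every pair $(U',V)$ has weight at least $\mu$, and}\\
\text{if its weight is $\mu$, then $U'V$ is a minimal $H$-sequence.}
\end{gathered}
\end{equation}

We can choose infinitely many pairs of weight $\mu$ that involve
mutually disjoint finite collections of the $Z_j$. Infinitely many of
these pairs have the same first member $U_0$. By merging and omitting
sets, we may therefore assume that for each $j\ge1$ there is a pair
$(U_0,V_j)$ of weight $\mu$ with $V_j$ over $Z_j$. Properties
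(\ref{indep}) and (\ref{least}) still hold.

Choose a sequence $V_0$ over $Z_0$ with sum $-\sigma(U_0)$, and for
$j\ge1$ choose a sequence $U_j$ over $Z_j$ with sum $-\sigma(V_j)$.
Then $U_iV_j$ is an $H$-sequence for all $i,j\ge0$.

\smallskip
{\it Step 3.} Let $n=q^2+1$. For $0\le i<j$, say that $j$ is {\it
linked} to $i$ if $V_j$ has a subsequence $P$ with
$$
k(P)\le1/n,\qquad\sigma(P)\in H+\gen{Z_i},\qquad\sigma(P)\notin H+L.
$$
We claim that for some $i$, infinitely many indices are linked to $i$.

Otherwise there are indices $0=i_0<i_1<\dots<i_n$, none of which is
linked to its predecessor. To simplify the notation, we call them
$0,1,\dots,n$. Consider the $H$-sequences
$$
U_0V_1,\quad U_1V_2,\quad\dots,\quad U_{n-1}V_n,\quad U_nV_0.
$$
Their product has sum zero. Factor each of them into minimal
$H$-sequences, and replace each factor by its sum. Since $H$ is
admissible, the result is a zero-sum sequence over $S$, and each
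replacement preserves the cross number. Factor the resulting sequence
into minimal $L$-sequences, and then undo the replacements.

This partitions $\prod_{i=0}^nU_iV_i$ into blocks. A block consists of
subsequences $U_i'$ of $U_i$ and $V_i'$ of $V_i$. Put
$a_i=\sigma(U_i')$ and $b_i=\sigma(V_i')$. By construction and by Lemma
\ref{short},
$$
a_{i-1}+b_i\in H\ \ (1\le i\le n),\qquad
\sum_{i=0}^n(a_i+b_i)\in L,\qquad
\sum_{i=0}^nk(U_i'V_i')\le1.
$$
Since $\sigma(U_0)\notin H+L$, we can choose a block with
$a_0\notin H+L$. By (\ref{indep}), $a_i+b_i\in L$ for each $i$. It
follows inductively that $b_i\equiv-a_0\pmod{H+L}$ for $1\le i\le n$.
Thus $b_i\notin H+L$, while $b_i\in H+\gen{Z_{i-1}}$. At least one of
$V_1',\dots,V_n'$ has cross number at most $1/n$, and its index is then
linked to the preceding one. This contradiction proves the claim.

\smallskip
{\it Step 4.} Let $i$ be as in the claim. Since $\gen{Z_i}$ is finite,
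there are an infinite set $J$ of positive integers and factorizations
$V_j=P_jQ_j$ for $j\in J$ such that $k(P_j)\le1/n$, the sums
$\sigma(P_j)$ lie outside $H+L$, and these sums are all congruent
modulo $H$.

For $j,l\in J$, we then have a pair $(U_0,P_jQ_l)$ of weight
$\mu+k(P_j)-k(P_l)$. By (\ref{least}), $k(P_j)\ge k(P_l)$, and by
symmetry equality holds. By (\ref{least}) again, $U_0P_jQ_l$ is a
minimal $H$-sequence, with cross number $\mu$.

Fix $l\in J$ and let $a=\sigma(U_0Q_l)$. Since $H$ is admissible, the
elements $a+\sigma(P_j)$, $j\in J$, belong to $S$ and have order
$1/\mu\le q$. They are distinct by (\ref{indep}), because
$\sigma(P_j)\in\gen{Z_j}\setminus L$. Lemma \ref{heavy} gives
$k(P_j)\ge1/q^2>1/n$ for some $j\in J$, a contradiction.
\end{proof}

\begin{thm}\label{primary}
Let $G$ be a $p$-group such that $p^{\omega+n}G$ is countable for some
integer $n\ge0$. The following are equivalent:
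\begin{enumerate}
\item $G$ is the class group of a half-factorial Dedekind domain.
\item $G$ is the class group of a half-factorial Krull domain.
\item $G$ is simply presented.
\end{enumerate}
\end{thm}

\begin{proof}
By Discussion \ref{sequences} (2) and Lemma \ref{tree}, we need only
prove $(1)\Longrightarrow(3)$. Choose $S$ as at the beginning of this
section, and let $L=p^\omega G$. Let $\mathcal N$ consist of $0$ and
the admissible subgroups that contain the countable group $p^nL$. By
Lemma \ref{sums}, $\mathcal N$ is closed under sums. By Lemma
\ref{enough}, every countable subset of $G$ lies in a countable member
of $\mathcal N$.

Let $H$ be a nonzero member of $\mathcal N$. By Proposition
\ref{closure}, $p^\omega(G/H)=(L+H)/H$. Hence
$p^{\omega+m}(G/H)=(p^mL+H)/H$ for every integer $m\ge0$, and this
group is zero for $m=n$. Thus $H$ is nice. Therefore $\mathcal N$ is a
nice system, and $G$ is simply presented by Discussion \ref{nice} (2).
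\end{proof}

Taking $p^\omega G=0$ in Theorem \ref{primary}, we obtain:

\begin{cor}\label{separable}
A separable $p$-group is the class group of a half-factorial Dedekind
domain if and only if it is a direct sum of cyclic groups.
\end{cor}

The same argument gives information without any hypothesis on
$p^\omega G$.

\begin{cor}\label{split}
Every realizable $p$-group $G$ has the form $H\oplus C$, where
$|H|\le\max(\aleph_0,|p^\omega G|)$ and $C$ is a direct sum of cyclic
groups.
\end{cor}

\begin{proof}
By Lemma \ref{enough}, $p^\omega G$ lies in a pure admissible subgroup
$H$ that satisfies the stated bound. By Proposition \ref{closure},
$G/N$ is separable for every admissible subgroup $N\supseteq H$. By
Lemmas \ref{enough} and \ref{sums}, the groups $N/H$ thus form a nice
system in the separable group $G/H$. Hence $G/H$ is a direct sum of
cyclic groups. A pure subgroup with such a quotient is a direct summand
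\cite[Theorem 28.2]{F}.
\end{proof}

Since countable groups are realizable, the cardinality in the next
example is the least possible. No assumption on the size of the
continuum is needed.

\begin{exmp}\label{alephone}
For each prime $p$, a $p$-group of cardinality $\aleph_1$ that is not
realizable.
\end{exmp}

Let $C=\bigoplus_{n\ge1}\Z/p^n\Z$, and let $\overline C$ be the torsion
subgroup of $\prod_{n\ge1}\Z/p^n\Z$. Then $\overline C$ is separable,
and $\overline C/C$ is divisible of cardinality $2^{\aleph_0}$. Choose
$G$ between $C$ and $\overline C$ so that $G/C$ is divisible of
cardinality $\aleph_1$. Since $G=C+pG$, the group $G/pG$ is countable.
As $G$ is uncountable, it is not a direct sum of cyclic groups. By
Corollary \ref{separable}, $G$ is not realizable. \qed

\begin{exmp}\label{summand}
A realizable group whose torsion subgroup is a direct summand and is
not realizable. In particular, the converse of Theorem \ref{positive}
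fails.
\end{exmp}

Let $C\subseteq G$ be as in Example \ref{alephone}, and let $F$ be a
free group of rank $\aleph_0$. The subgroup $C\oplus F$ of $G\oplus F$
is countable, and the quotient is a divisible torsion group. By
Proposition \ref{infrank}, $G\oplus F$ is realizable. \qed

\medskip
Lemmas \ref{enough} and \ref{sums} hold for every realizable $p$-group.
The hypothesis on $p^{\omega+n}G$ in Theorem \ref{primary} is needed
only to produce enough admissible subgroups that are nice, and we do
not know whether it can be removed.

\begin{question}
Is every realizable $p$-group simply presented?
\end{question}

\end{document}
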